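\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\gL}{\Lambda}
\newcommand{\gl}{\lambda}
\newcommand{\gep}{\varepsilon}
\newcommand{\ad}{\triangleright}
\newcommand{\uD}{\underline{\Delta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
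\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\noin}{\noindent}

\begin{document}

\title[Solvable radicals and Burnside's theorem]{Solvable radicals and Burnside's theorem for semisimple Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solvability of a semisimple Hopf algebra $H$ in the sense of Cohen and Westreich. We construct a solvable radical, and show that $H$ is weakly group-theoretical if and only if its quotient by the radical is a Drinfeld twist of a group algebra. We deduce that $H$ has a normal solvable series if and only if it is weakly group-theoretical and none of its quotients is a twist of the group algebra of a non-solvable group. For quasitriangular $H$ we construct a derived series, and prove that $H$ is solvable if and only if $\Rep(H)$ is a solvable category.

In particular, Burnside's theorem holds without quasitriangularity: every semisimple Hopf algebra of dimension $p^aq^b$ is solvable, and each maximal chain of its normal left coideal subalgebras is a solvable series.
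\end{abstract}

\maketitle

\section*{Introduction}

Cohen and Westreich \cite{cw1} defined solvability for a semisimple Hopf algebra $H$ by means of chains of left coideal subalgebras and their integrals. Their main theorem says that $H$ is solvable if it is quasitriangular and has dimension $p^aq^b.$ In \cite{cw2} they showed that the existence of a \emph{normal} solvable series is preserved by Drinfeld twists, and that the twists $(kG)^J$ of a solvable group $G$ are solvable. Coideal subalgebras cannot be replaced here by Hopf subalgebras, since there are semisimple Hopf algebras of dimension $p^2q^2$ with no proper non-trivial normal Hopf subalgebra \cite{gn}.

Etingof, Nikshych and Ostrik \cite{eno} had introduced solvable and weakly group-theoretical fusion categories, and proved that fusion categories of dimension $p^aq^b$ are solvable. Their notion is invariant under Morita equivalence, and it builds $\Rep(H)$ through categories which need not come from subalgebras or quotients of $H.$ So it does not by itself provide a solvable series. The two notions are in fact different, as the commutative Hopf algebra $k^{A_5}$ shows.

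In this paper we determine how they are related. For weakly group-theoretical Hopf algebras, the only obstruction to solvability turns out to be a quotient $(kG)^J$ with $G$ non-solvable. For quasitriangular Hopf algebras, the two notions coincide. The theorem of \cite{cw1} then follows with its quasitriangularity hypothesis removed.

\medskip
After the preliminaries, we construct in Section 2 a derived series for quasitriangular Hopf algebras. It shows that in this case a solvable series can always be replaced by a normal one (Theorem \ref{derived}).

In Section 3 we treat an arbitrary semisimple $H.$ The role of abelian normal subgroups is played by the normal left coideal subalgebras which act trivially on themselves under the adjoint action. We relate them to Tannakian categories of Yetter--Drinfeld modules. The main external ingredient is Natale's theorem on the core of a weakly group-theoretical braided category \cite{na}.

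In Section 4 we define the solvable radical $\Rad(H)$ and prove:

\medskip\noin{\bf Theorem \ref{structure}}. A semisimple Hopf algebra $H$ is weakly group-theoretical if and only if $H//\Rad(H)\cong (kG)^J$ for a finite group $G$ and a twist $J.$ In this case $G$ has no non-trivial solvable normal subgroup.

\medskip\noin From this we obtain our main result.

\medskip\noin{\bf Theorem \ref{main}}. For a semisimple Hopf algebra $H$ the following are equivalent:

\smallskip\noin (a) $H$ is normally solvable.

\noin (b) Every maximal chain of normal left coideal subalgebras of $H$ is a solvable series.

\noin (c) $H$ is solvable and weakly group-theoretical.

\noin (d) $H$ is weakly group-theoretical, and $G$ is solvable whenever $(kG)^J$ is a Hopf quotient of $H.$

\medskip\noin In the quasitriangular case the answer is simpler.

\medskip\noin{\bf Theorem \ref{qt}}. A semisimple quasitriangular Hopf algebra $H$ is solvable if and only if $\Rep(H)$ is a solvable category. For an arbitrary semisimple $H,$ the category $\Rep(H)$ is solvable if and only if $D(H)$ is solvable, and then $H$ is normally solvable.

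\medskip\noin We conclude with Burnside's theorem.

\medskip\noin{\bf Theorem \ref{burnside}}. Every semisimple Hopf algebra of dimension $p^aq^b$ is solvable. Any chain of its normal left coideal subalgebras can be refined to a normal solvable series from $k$ to $H.$

\medskip
We do not decide whether a solvable Hopf algebra which is not quasitriangular must be weakly group-theoretical; see Remark \ref{open}.

\section{Preliminaries}

The field $k$ is algebraically closed of characteristic $0,$ and $H$ is a semisimple Hopf algebra over $k.$ Thus $S^2=\id.$ We write $\Delta(h)=h_1\ot h_2,$ and denote the adjoint action by $h\ad a=h_1aS(h_2).$ The regular character $\gl$ of $H$ is an integral of $H^*.$

A left coideal subalgebra is a subalgebra $N$ with $\Delta(N)\subset H\ot N.$ It is \emph{normal} if $H\ad N\subset N.$ Put $N^+=N\cap\ker\gep.$ We use the following facts from \cite{sk,ta} and \cite[\S1]{cw1}. The algebra $N$ is semisimple, $H$ is free over $N,$ and $N$ has a unique idempotent two-sided integral $\gL_N.$ The map $N\mapsto HN^+$ is a lattice isomorphism onto the set of coideals which are left ideals, and
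\begin{equation}\label{ann}
HN^+=\{h\in H\mid h\gL_N=0\}.
\end{equation}
Furthermore, $N$ is normal if and only if $\gL_N$ is central in $H,$ if and only if $HN^+$ is a Hopf ideal. In this case we write $H//N=H/HN^+.$

\begin{definition}[\cite{cw1,cw2}]\label{ds}
A chain $N_0\subset\dots\subset N_t$ of left coideal subalgebras is a \emph{solvable series} if for each $i<t$:

\smallskip\noin (i) $\gL_{N_i}$ is central in $N_{i+1};$

\noin (ii) $(a\ad b)\gL_{N_i}=\gep(a)\,b\gL_{N_i}$ for all $a,b\in N_{i+1}.$

\smallskip\noin The series is \emph{normal} if all the $N_i$ are normal in $H.$ We call $H$ \emph{solvable} (respectively \emph{normally solvable}) if it has a solvable series (respectively a normal one) from $k$ to $H.$
\end{definition}

\begin{definition}
An \emph{ad-abelian subalgebra} of $H$ is a normal left coideal subalgebra $A$ such that $a\ad b=\gep(a)b$ for all $a,b\in A.$ It is \emph{non-trivial} if $A\ne k.$
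\end{definition}

The ad-abelian subalgebras of $kG$ are the group algebras of the abelian normal subgroups of $G.$

\begin{lemma}\label{quot}
Let $N$ be a normal left coideal subalgebra, and let $\pi:H\to\ol H=H//N$ be the projection.

\smallskip\noin (i) The map $M\mapsto\pi(M)$ is an order isomorphism from the normal left coideal subalgebras of $H$ containing $N$ onto those of $\ol H,$ and $\ol H//\pi(M)=H//M.$

\noin (ii) For such an $M,$ the chain $N\subset M$ is a solvable series if and only if $\pi(M)$ is ad-abelian.

\noin (iii) If $H$ is solvable, or normally solvable, then so is $\ol H.$
\end{lemma}
\begin{proof}
The image of a (normal) left coideal subalgebra $M$ is a (normal) left coideal subalgebra with integral $\pi(\gL_M).$ This gives (iii). Since $\ol H\pi(M)^+=\pi(HM^+),$ part (i) is the correspondence between the Hopf ideals of $\ol H$ and the Hopf ideals of $H$ containing $HN^+.$ Part (ii) follows from \eqref{ann} and the centrality of $\gL_N.$
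\end{proof}

For fusion categories we follow \cite{egno}. Dimension means Frobenius--Perron dimension, and $\langle X\rangle$ is the fusion subcategory generated by $X.$ If $\cT$ is a fusion subcategory, $X\cap\cT$ denotes the largest subobject of $X$ which lies in $\cT.$ If $X$ is an algebra, then $X\cap\cT$ is a subalgebra.

Objects $X,Y$ of a braided category \emph{centralize} each other if $c_{Y,X}c_{X,Y}=\id,$ and $\cE'$ denotes the centralizer of a subcategory $\cE.$ A braided fusion category is \emph{Tannakian} if it has a braided tensor functor to vector spaces. Equivalently, it is $\Rep(G)$ with its usual braiding, for a finite group $G.$

A fusion category is \emph{weakly group-theoretical} (respectively \emph{solvable}) if it is Morita equivalent to a category obtained from vector spaces by successive extensions by finite groups (respectively cyclic groups). We call $H$ weakly group-theoretical if $\Rep(H)$ is so. We shall use the following results.

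\medskip\noin{\bf (F1)} \cite[Propositions 4.1, 4.5]{eno}. Weakly group-theoretical categories are closed under fusion subcategories, images of surjective tensor functors, Drinfeld centers, group extensions and equivariantizations. The same holds for solvable categories if the groups are solvable. The category $\Rep(G),$ and any pointed category with group $G,$ is weakly group-theoretical; it is solvable if and only if $G$ is solvable.

\medskip\noin{\bf (F2)} \cite[\S\S4.2, 4.4]{dgno}. Let $\cE=\Rep(G)$ be a Tannakian subcategory of a braided fusion category $\cB,$ and let $\cO\in\cE$ be the algebra of functions on $G.$ The $\cO$-modules in $\cB$ form a fusion category $\cB_G,$ and $\cB$ is its $G$-equivariantization. The category $\cB_G$ is an extension, by a subgroup of $G,$ of the braided category $\cE'_G$ of $\cO$-modules in $\cE'.$ If $\cB$ is non-degenerate, then $\cE'_G$ is non-degenerate of dimension $\dim\cB/|G|^2.$

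The group $G$ acts on $\cE'_G$ by braided autoequivalences. The equivariantization is $\cE',$ and its forgetful functor is the braided functor $X\mapsto X\ot\cO.$ For $X$ simple, the simple constituents of $X\ot\cO$ form one $G$-orbit. If $\cT\subset\cE'_G$ is a $G$-stable fusion subcategory, then
$$\cT^G=\{X\in\cE'\mid X\ot\cO\in\cT\}$$
contains $\cE$ and has dimension $|G|\dim\cT.$ It is symmetric (respectively Tannakian) if $\cT$ is.

\medskip\noin{\bf (F3)} \cite[Theorem 1.1]{na}. If $\cB$ is integral and weakly group-theoretical, and $\cE=\Rep(G)$ is a maximal Tannakian subcategory, then $\cE'_G$ is pointed.

\medskip\noin{\bf (F4)} \cite[\S3]{dmno}. An algebra $C$ is \emph{connected} if $\dim\Hom(\one,C)=1.$ A commutative separable algebra in $\cB$ is a direct product of connected ones. If $C$ is such a factor, then the $C$-modules form a fusion category $\cB_C,$ the free module functor $\cB\to\cB_C$ is a surjective tensor functor, and the local (dyslectic) modules form a braided fusion subcategory $\cB_C^0.$ A braided tensor functor from a non-degenerate braided fusion category to a braided fusion category is fully faithful.

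\medskip
Finally, $\Rep(H)$ is tensor equivalent to $\Rep(G)$ if and only if $H\cong(kG)^J$ for some twist $J$ \cite[\S5.14]{egno}. The Hopf algebra $(kG)^J$ is triangular.

\section{A derived series for quasitriangular Hopf algebras}

In this section $(H,R)$ is quasitriangular. We write $R=R^1\ot R^2=r^1\ot r^2,$ with the conventions
$$\Delta^{op}(h)R=R\Delta(h),\quad (\Delta\ot\id)R=R_{13}R_{23},\quad(\id\ot\Delta)R=R_{13}R_{12}.$$
Then $(S\ot S)R=R$ and $(\id\ot S^{-1})R=R^{-1}.$ We use Majid's braided coproduct \cite[\S7.4]{maj},
\begin{equation}\label{ud}
\uD(h)=h_1S(R^2)\ot R^1\ad h_2.
\end{equation}
The following properties are known (see \cite{maj,lz}). We give the short computations.

\begin{lemma}\label{braided}
(i) The map $\uD:H\to H\ot H$ is $H$-linear for the adjoint action.

\smallskip\noin (ii) $\Delta=\Theta\circ\uD,$ where $\Theta(x\ot y)=xR^2\ot R^1\ad y.$

\noin (iii) If $M$ is a normal left coideal subalgebra, then $\uD(M)\subset M\ot M.$
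\end{lemma}
\begin{proof}
(i) We have $\Delta(g\ad h)=g_1h_1S(g_3)\ot g_2\ad h_2.$ Hence
\begin{align*}
\uD(g\ad h)&=g_1h_1S(R^2g_3)\ot (R^1g_2)\ad h_2\\
&=g_1h_1S(g_2R^2)\ot (g_3R^1)\ad h_2\\
&=g_1\ad\bigl(h_1S(R^2)\bigr)\ot g_2\ad(R^1\ad h_2).
\end{align*}

\noin (ii) This follows from $r^1R^1\ot S(R^2)r^2=1\ot1.$

\medskip\noin (iii) By \eqref{ud}, $\uD(M)\subset H\ot M.$ On the other hand,
\begin{align*}
\uD(h)&=h_1S(R^2r^2)\ot R^1h_2S(r^1)=h_1r^2S(R^2)\ot R^1h_2r^1\\
&=r^2h_2S(R^2)\ot R^1r^1h_1=R^2\ad h_2\ot R^1h_1.
\end{align*}
So $\uD(M)\subset M\ot H$ as well.
\end{proof}

We can now construct an analogue of the commutator subgroup of a normal subgroup.

\begin{proposition}\label{comm}
Let $M$ be a normal left coideal subalgebra of $H.$ There is a normal left coideal subalgebra $M'\subset M$ such that, for every left coideal subalgebra $K$ of $H,$
\begin{equation}\label{univ}
M'\subset K\iff (a\ad b)\gL_K=\gep(a)\,b\gL_K\ \text{ for all }a,b\in M.
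\end{equation}
\end{proposition}
\begin{proof}
As $\gL_M$ is a central idempotent, the adjoint module $M$ is the direct sum of the submodules
$$M_0=\gL_M\ad M\qquad\text{and}\qquad V=(1-\gL_M)\ad M=M^+\ad M.$$
Note that $V$ is spanned by the elements $a\ad b-\gep(a)b$ with $a,b\in M.$ In particular $V\subset M^+.$

The Hopf ideal $HM^+$ annihilates $M_0,$ and hence also $M_0\ot M_0.$ So $\gL_M$ acts as $1$ on $M_0\ot M_0$ and as $0$ on $V,$ and there is no non-zero module map $V\to M_0\ot M_0.$ By Lemma \ref{braided}(i) and (iii),
$$\uD(V)\subset V\ot M+M\ot V.$$

Since $V$ is stable under the adjoint action, $I=HV=VH$ is a two-sided ideal. By Lemma \ref{braided}(ii), $\Delta(V)\subset I\ot H+H\ot I.$ Thus $I$ is a bi-ideal. It is a Hopf ideal because $H$ is finite dimensional \cite{ni}. Hence $I=H(M')^+$ for a normal left coideal subalgebra $M',$ and $M'\subset M$ since $V\subset M^+.$

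Finally, $M'\subset K$ if and only if $HV\subset HK^+.$ By \eqref{ann} this means that $V\gL_K=0.$
\end{proof}

Define the \emph{derived series} by $H^{(0)}=H$ and $H^{(j+1)}=(H^{(j)})'.$

\begin{theorem}\label{derived}
A semisimple quasitriangular Hopf algebra $H$ is solvable if and only if $H^{(t)}=k$ for some $t.$ In particular, if $H$ is solvable then it is normally solvable.
\end{theorem}
\begin{proof}
Let $k=N_0\subset\dots\subset N_t=H$ be a solvable series. If $H^{(j)}\subset N_{t-j}$ and $j<t,$ then Definition \ref{ds}(ii) and \eqref{univ} give $H^{(j+1)}\subset N_{t-j-1}.$ Therefore $H^{(t)}=k.$

Conversely, taking $K=M'$ in \eqref{univ} shows that $H^{(t)}\subset\dots\subset H^{(0)}$ is always a normal solvable series.
\end{proof}

\section{Ad-abelian subalgebras and Tannakian categories}

From now on $H$ is any semisimple Hopf algebra. Let $\cZ=\cZ(H)$ be the category of finite dimensional left Yetter--Drinfeld modules over $H,$ with braiding
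$$c(x\ot y)=x_{-1}y\ot x_0.$$
This is the Drinfeld center of $\Rep(H).$ It is integral and non-degenerate, of dimension $(\dim H)^2,$ and the forgetful functor $F:\cZ\to\Rep(H)$ is surjective.

With the adjoint action and the coaction $\Delta,$ the algebra $H$ is a connected commutative algebra in $\cZ.$ Its subalgebras in $\cZ$ are exactly the normal left coideal subalgebras (compare \cite[\S4]{dmno}). For $X\in\cZ$ there is a bijection
\begin{equation}\label{adj}
\Hom_{\cZ}(X,H)\longrightarrow\Hom_H(X,k),\qquad f\mapsto\gep f,
\end{equation}
whose inverse sends $\phi$ to the map $x\mapsto x_{-1}\phi(x_0).$

\begin{lemma}\label{cent}
Let $N$ be a normal left coideal subalgebra of $H.$

\smallskip\noin (i) $N$ centralizes $X\in\cZ$ if and only if $ax=\gep(a)x$ for all $a\in N,\ x\in X.$

\noin (ii) If $\cT\subset\cZ$ is a symmetric fusion subcategory, then $N\cap\cT$ is an ad-abelian subalgebra.

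\noin (iii) If $N$ is ad-abelian, then $\langle N\rangle$ is Tannakian.
\end{lemma}
\begin{proof}
(i) Put $f=c_{X,N}c_{N,X}-\id$ and $g=(\gep\ot\id)f.$ The formula for the braiding gives $g(a\ot x)=ax-\gep(a)x.$ So it suffices to show that $g=0$ implies $f=0.$

Let $y\in N\ot X$ and write $f(y)=\sum_i a^i\ot x^i.$ Since $f$ is a comodule map,
$$\sum_i a^i(x^i)_{-1}\ot (x^i)_0=y_{-1}\ot g(y_0)=0.$$
The map $h\ot x\mapsto hx_{-1}\ot x_0$ is bijective on $H\ot X.$ Hence $f(y)=0.$

\medskip\noin (ii) The object $N\cap\cT$ is a subalgebra of $H$ in $\cZ$ which centralizes itself. Now apply (i).

\medskip\noin (iii) By (i), $\langle N\rangle$ is symmetric. By Deligne's theorem \cite{de} it has the form $\Rep(G,z),$ where the central element $z$ acts as the parity, and it is Tannakian if $z=1.$ For the spherical structure with positive dimensions, the ribbon twist of $\Rep(G,z)$ is the action of $z.$ Since $S^2=\id,$ this twist is given on $\cZ$ by the ordinary partial trace of the braiding, that is, by $x\mapsto x_{-1}x_0.$ For $a\in N$ we have
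$$a_1\ad a_2=a_1a_3S(a_2)=a.$$
So $z$ acts trivially on the generating object $N,$ and $z=1.$
\end{proof}

\begin{coro}\label{ff}
$H$ has no non-trivial ad-abelian subalgebra if and only if $F$ is fully faithful on every Tannakian subcategory of $\cZ.$ In particular, $(kG)^J$ has a non-trivial ad-abelian subalgebra if and only if $G$ has a non-trivial solvable normal subgroup.
\end{coro}
\begin{proof}
Let $\cE\subset\cZ$ be Tannakian. By \eqref{adj}, $\Hom_H(X,k)\cong\Hom_\cZ(X,H\cap\cE)$ for $X\in\cE.$ Since $\cE$ is closed under duals and tensor products, $F|_\cE$ is fully faithful if and only if $H\cap\cE=k.$ The first assertion now follows from Lemma \ref{cent}(ii) and (iii).

This criterion depends only on the tensor category $\Rep(H).$ So for the second assertion we may assume $J=1\ot1.$ It remains to recall that a group has a non-trivial abelian normal subgroup if and only if it has a non-trivial solvable one.
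\end{proof}

The next theorem is our source of ad-abelian subalgebras. The device of enlarging a Tannakian subcategory by a $G$-stable subcategory of $\cE'_G$ comes from \cite[\S5]{dgno}.

\begin{theorem}\label{dichotomy}
If $H$ is weakly group-theoretical and has no non-trivial ad-abelian subalgebra, then $H\cong(kG)^J$ for a finite group $G$ and a twist $J.$
\end{theorem}
\begin{proof}
Put $\cC=\Rep(H).$ Let $\cE=\Rep(G)$ be a maximal Tannakian subcategory of $\cZ,$ and let $\cO$ be as in (F2). By Corollary \ref{ff}, $F$ embeds $\cE$ in $\cC.$ Hence the $\cO$-modules in $\cC$ form a fusion category $\cC_G$ of dimension
$$n=\dim H/|G|$$
\cite[\S2.6]{eno}. We claim that $n=1.$

The functor $F$ induces a tensor functor $F_G:\cE'_G\to\cC_G.$ It commutes with the actions of $G,$ since both are induced by the action of $G$ on the algebra $\cO.$ The half-braiding of an object of $\cE'_G$ descends to tensor products over $\cO,$ so $F_G$ lifts to a braided functor from $\cE'_G$ to the center of $\cC_G$ (see \cite{sch}).

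Let $\cT\subset\cE'_G$ consist of the objects which $F_G$ sends to multiples of the unit. This is a $G$-stable fusion subcategory. A half-braiding with a multiple of the unit is trivial, so $F_G$ restricts to a braided tensor functor from $\cT$ to vector spaces. Thus $\cT$ is Tannakian. By (F2), $\cT^G$ is a Tannakian subcategory of $\cZ$ which contains $\cE$ and has dimension $|G|\dim\cT.$ By maximality, $\dim\cT=1.$

On the other hand, $\cZ$ is weakly group-theoretical by (F1). By (F2) and (F3), $\cE'_G$ is pointed, and its simple objects form a group of order $n^2.$ The functor $F_G$ maps this group homomorphically to the group of invertible objects of $\cC_G,$ which has order at most $n.$ The kernel consists of the simple objects of $\cT,$ so it is trivial. Hence $n^2\le n,$ and $n=1.$

Thus $F:\cE\to\cC$ is a tensor equivalence, and $H\cong(kG)^J.$
\end{proof}

We next compare $H$ with its quotient by an ad-abelian subalgebra. For the rest of this section fix an ad-abelian subalgebra $A,$ and let $\pi:H\to\ol H=H//A$ be the projection. Write $\cE=\langle A\rangle=\Rep(G),$ with $\cO\in\cE$ as in (F2).

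By Lemma \ref{cent}(i), every $X\in\cE'$ is an $\ol H$-module. Composing its coaction with $\pi$ defines a braided tensor functor
$$\Phi:\cE'\longrightarrow\cZ(\ol H).$$
Choose a connected direct factor $C$ of the commutative separable algebra $\Phi(\cO).$ Every object $\Phi(X)$ centralizes $C.$ So we obtain a braided tensor functor
\begin{equation}\label{xi}
\Xi:\cE'_G\longrightarrow\cZ(\ol H)^0_C,\qquad \Xi(Y)=\Phi(Y)\ot_{\Phi(\cO)}C,
\end{equation}
which satisfies $\Xi(X\ot\cO)=\Phi(X)\ot C.$ Since $\cE'_G$ is non-degenerate, $\Xi$ is fully faithful by (F4).

\begin{proposition}\label{lift}
If $H//A$ is weakly group-theoretical, then so is $H.$
\end{proposition}
\begin{proof}
We apply (F1) repeatedly. The center $\cZ(\ol H)$ is weakly group-theoretical. Hence so is its image $\cZ(\ol H)_C,$ and so is $\cE'_G,$ which $\Xi$ embeds in that image. By (F2), $\cZ$ is an equivariantization of an extension of $\cE'_G,$ so it is weakly group-theoretical. Finally, $F:\cZ\to\Rep(H)$ is surjective.
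\end{proof}

To refine chains we need a substitute for the fact that normal subgroups with trivial intersection commute. Following \cite{ko}, we call a connected algebra $B$ in a fusion category \emph{rigid} if the pairing $B\ot B\to B\to\one,$ given by the multiplication and the projection on the unit, is non-degenerate.

If $B$ is rigid and $\cT$ is a fusion subcategory, then $B\cap\cT$ is rigid, because the pairing matches the $X$-isotypic component with the $X^*$-isotypic one. A normal left coideal subalgebra $N$ is rigid in $\cZ.$ Indeed, its projection on the unit is proportional to $\gl|_N,$ which by freeness is a non-zero multiple of the regular character of the semisimple algebra $N.$

\begin{lemma}\label{disjoint}
Let $B_1,B_2$ be rigid subalgebras of a commutative algebra $B$ in a braided fusion category. If $B_2\cap\langle B_1\rangle=\one,$ then the multiplication $\mu:B_1\ot B_2\to B$ is injective, and $B_1$ centralizes $B_2.$
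\end{lemma}
\begin{proof}
The space $\Hom(\one,B_1\ot B_2)\cong\Hom(B_1^*,B_2)$ is one dimensional by the hypothesis. So the braided tensor product algebra $B_1\ot B_2$ is connected. Up to a braiding, its pairing is the product of the two given pairings, so it is rigid.

A non-zero ideal of a rigid algebra is not killed by the projection on $\one.$ Hence it contains the unit, and is the whole algebra. Since $B$ is commutative, $\mu$ is a non-zero algebra map. It is therefore injective. Commutativity also gives $\mu\, c_{B_2,B_1}c_{B_1,B_2}=\mu,$ and the last assertion follows.
\end{proof}

\begin{proposition}\label{descend}
Let $M$ be a normal left coideal subalgebra which contains no non-trivial ad-abelian subalgebra of $H.$ Then $\pi|_M$ is injective, and $\pi(M)$ contains no non-trivial ad-abelian subalgebra of $\ol H.$
\end{proposition}
\begin{proof}
By Lemma \ref{cent}(ii), $M\cap\cE=k.$ Lemma \ref{disjoint} shows that $M\in\cE'$ and that the multiplication $A\ot M\to H$ is injective. In particular $\gL_Am\ne0$ for $0\neq m\in M.$ By \eqref{ann}, $\pi|_M$ is injective. Thus $\pi$ identifies the algebras $\Phi(M)$ and $\pi(M)$ in $\cZ(\ol H).$

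Put $\widetilde M=M\ot\cO.$ This is a commutative algebra in $\cE'_G,$ and it is connected because $M\cap\cE=k.$ Let $\Sigma$ be the set of those minimal rigid subalgebras $B\ne\one$ of $\widetilde M$ which centralize themselves. Let $\cT$ be the fusion subcategory generated by $\Sigma.$ It is $G$-stable, since $\widetilde M$ is a $G$-equivariant algebra.

We claim that $\cT$ is symmetric. Let $B_1,B_2\in\Sigma.$ By minimality, $B_2\cap\langle B_1\rangle$ is either $B_2$ or $\one.$ In the first case both algebras lie in the symmetric category $\langle B_1\rangle.$ In the second they centralize each other by Lemma \ref{disjoint}. This proves the claim. By (F2), $\cT^G$ is symmetric as well, so Lemma \ref{cent}(ii) gives
\begin{equation}\label{triv}
M\cap\cT^G=k.
\end{equation}

Suppose now that $\pi(M)$ contains a non-trivial ad-abelian subalgebra $\ol B.$ In $\cZ(\ol H)^0_C,$ the free module $\ol B\ot C$ is a subalgebra of $\Xi(\widetilde M)$ which differs from the unit, has a non-degenerate pairing, and centralizes itself. Since $\Xi$ is braided and fully faithful, it comes from a rigid subalgebra $\neq\one$ of $\widetilde M$ which centralizes itself. So $\Sigma$ is not empty, and $\widetilde M$ has a simple subobject $Y\not\cong\one$ which lies in $\cT.$

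The object $Y$ occurs in $X\ot\cO$ for some simple subobject $X\not\cong\one$ of $M.$ All the constituents of $X\ot\cO$ are $G$-conjugate to $Y,$ so $X\in\cT^G.$ This contradicts \eqref{triv}.
\end{proof}

\section{The radical and criteria for solvability}

\begin{proposition}\label{rad}
Among the last terms of the normal solvable series of $H$ which start at $k,$ there is a largest one, $\Rad(H).$ The quotient $H//\Rad(H)$ has no non-trivial ad-abelian subalgebra.
\end{proposition}
\begin{proof}
Let $N$ be maximal among these last terms, and let $\pi:H\to H//N$ be the projection. By Lemma \ref{quot}, a non-trivial ad-abelian subalgebra of $H//N$ would prolong the series. So there is none.

Let $k=M_0\subset\dots\subset M_s$ be any normal solvable series. If $\pi(M_i)=k,$ then $\pi(\gL_{M_i})=1.$ By Definition \ref{ds}(ii), $\pi(M_{i+1})$ is then ad-abelian, and hence equals $k.$ By induction $\pi(M_s)=k.$ Thus $M_s^+\subset HN^+,$ that is, $M_s\subset N.$
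\end{proof}

We call $\Rad(H)$ the \emph{solvable radical} of $H.$ For $H=kG$ it is the group algebra of the largest solvable normal subgroup. Clearly, $H$ is normally solvable if and only if $\Rad(H)=H.$

\begin{theorem}\label{structure}
A semisimple Hopf algebra $H$ is weakly group-theoretical if and only if $H//\Rad(H)\cong (kG)^J$ for a finite group $G$ and a twist $J.$ In this case $G$ has no non-trivial solvable normal subgroup.
\end{theorem}
\begin{proof}
If $H$ is weakly group-theoretical, then so is $H//\Rad(H)$ by (F1). By Proposition \ref{rad} and Theorem \ref{dichotomy}, this quotient has the form $(kG)^J.$ The assertion on $G$ follows from Corollary \ref{ff}.

Conversely, assume $H//\Rad(H)\cong(kG)^J,$ and let $k=N_0\subset\dots\subset N_t=\Rad(H)$ be a normal solvable series. Then $H//N_t$ is weakly group-theoretical. By Lemma \ref{quot}, each $H//N_{i+1}$ is the quotient of $H//N_i$ by an ad-abelian subalgebra. Now apply Proposition \ref{lift} $t$ times.
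\end{proof}

We now prove the main theorem.

\begin{theorem}\label{main}
For a semisimple Hopf algebra $H$ the following are equivalent:

\smallskip\noin (a) $H$ is normally solvable.

\noin (b) Every maximal chain of normal left coideal subalgebras of $H$ is a solvable series.

\noin (c) $H$ is solvable and weakly group-theoretical.

\noin (d) $H$ is weakly group-theoretical, and $G$ is solvable whenever $(kG)^J$ is a Hopf quotient of $H.$
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(c). Here $H//\Rad(H)=k,$ so Theorem \ref{structure} applies.

\medskip\noin (c)$\Rightarrow$(d). Suppose that $(kG)^J$ is a quotient of $H$ and that $G$ is not solvable. Let $\ol G\ne1$ be the quotient of $G$ by its largest solvable normal subgroup, and let $\ol J$ be the image of $J.$ Then $(k\ol G)^{\ol J}$ is a quotient of $H,$ so it is solvable. It is also triangular, so it is normally solvable by Theorem \ref{derived}. The first term $\neq k$ of a normal solvable series is a non-trivial ad-abelian subalgebra. This contradicts Corollary \ref{ff}.

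\medskip\noin (d)$\Rightarrow$(a). The group $G$ of Theorem \ref{structure} is solvable and has no non-trivial solvable normal subgroup. Hence $G=1$ and $\Rad(H)=H.$

\medskip\noin (a)$\Rightarrow$(b). We first show that every normal left coideal subalgebra $M\ne k$ contains a non-trivial ad-abelian subalgebra. Let $k=N_0\subset\dots\subset N_t=H$ be a normal solvable series. If $M$ contained none, we could apply Proposition \ref{descend} successively to the projections $H//N_i\to H//N_{i+1}.$ Then $M$ would embed in $H//N_t=k,$ which is absurd.

Thus, in a normally solvable Hopf algebra, the minimal normal left coideal subalgebras $\ne k$ are ad-abelian. Now let $N\subsetneq M$ be consecutive terms of a maximal chain. By Lemma \ref{quot}, $H//N$ is normally solvable and the image of $M$ in it is minimal. This image is therefore ad-abelian, and $N\subset M$ is a solvable series.

\medskip\noin (b)$\Rightarrow$(a) is clear.
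\end{proof}

In particular, $(kG)^J$ is solvable if and only if $G$ is solvable. The ``if'' part is due to \cite{cw2}.

We can now compare the two notions of solvability. The last step in the first paragraph of the next proof is Natale's criterion for the solvability of a braided category \cite{na}.

\begin{theorem}\label{qt}
A semisimple quasitriangular Hopf algebra $H$ is solvable if and only if $\Rep(H)$ is a solvable category. For an arbitrary semisimple $H,$ the category $\Rep(H)$ is solvable if and only if $D(H)$ is solvable, and then $H$ is normally solvable.
\end{theorem}
\begin{proof}
Let $H$ be quasitriangular and solvable. By Theorem \ref{derived} it satisfies the conditions of Theorem \ref{main}. In particular, the integral braided category $\cB=\Rep(H)$ is weakly group-theoretical. Let $\cE=\Rep(G)$ be a maximal Tannakian subcategory of $\cB.$ It is the category of modules over a quotient $(kG)^J$ of $H,$ so $G$ is solvable by (d). By (F3), $\cE'_G$ is pointed. Its group is abelian because it is braided. Hence $\cB$ is solvable by (F1) and (F2).

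Next, let $H$ be any semisimple Hopf algebra such that $\Rep(H)$ is solvable. Then $H$ is weakly group-theoretical. If $(kG)^J$ is a quotient of $H,$ then $\Rep(G)$ is a fusion subcategory of $\Rep(H),$ so $G$ is solvable by (F1). By Theorem \ref{main}, $H$ is normally solvable.

Finally, by (F1), $\Rep(H)$ is solvable if and only if its center $\Rep(D(H))$ is solvable. Since $D(H)$ is quasitriangular, this holds if and only if $D(H)$ is solvable.
\end{proof}

\begin{example}
It may happen that $H$ and $H^*$ are both solvable while $D(H)$ is not. Let $H=k^{A_4}\# k\mathbb{Z}_5$ be the bicrossed product of the exact factorization $A_5=A_4\mathbb{Z}_5.$ Both $\Rep(H)$ and $\Rep(H^*)$ are Morita equivalent to the category of $A_5$-graded vector spaces (see \cite[\S2]{eno}). So they are weakly group-theoretical and not solvable, and $D(H)$ is not solvable.

On the other hand, $H$ and $H^*$ map onto $k\mathbb{Z}_5$ and $kA_4.$ So they have non-trivial one dimensional modules, and are not twists of $kA_5.$ Their dimension is $60,$ so both satisfy condition (d) of Theorem \ref{main}.
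\end{example}

Burnside's theorem now follows with no assumption of quasitriangularity.

\begin{theorem}\label{burnside}
Let $H$ be a semisimple Hopf algebra of dimension $p^aq^b,$ where $p$ and $q$ are primes. Then $H$ is solvable. Any chain of normal left coideal subalgebras of $H$ can be refined to a normal solvable series from $k$ to $H.$
\end{theorem}
\begin{proof}
Every fusion category of dimension $p^aq^b$ is solvable \cite[Theorem 1.6]{eno}. By Theorem \ref{qt}, $H$ is normally solvable. Refine the given chain to a maximal one and apply Theorem \ref{main}(b).
\end{proof}

\begin{rema}
The theorem of \cite{cw1} also asserts that a given left coideal subalgebra lies on a solvable series. That assertion has to be restricted, for example to normal ones as above. Indeed, in $kS_3$ the only left coideal subalgebra which properly contains $N=k\langle(12)\rangle$ is $kS_3,$ and $\gL_N$ is not central there.
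\end{rema}

The criterion applies in other dimensions as well.

\begin{coro}\label{dims}
A semisimple Hopf algebra $H$ is normally solvable in each of the following cases:

\smallskip\noin (i) $H$ is weakly group-theoretical and $\dim H$ is not divisible by $4.$

\noin (ii) $\dim H$ is a product of three distinct primes.

\noin (iii) $\dim H<84$ and $H$ is not a twist of $kA_5.$
\end{coro}
\begin{proof}
We check condition (d) of Theorem \ref{main}. If $(kG)^J$ is a quotient of $H,$ then $|G|$ divides $\dim H.$ In case (i), $G$ has a subgroup of odd order and index at most $2,$ so it is solvable by \cite{ft}.

Semisimple Hopf algebras of dimension $pqr$ or $60$ are weakly group-theoretical \cite[\S9]{eno}. Groups of square-free order are solvable, which gives (ii). An integer less than $84$ is $60,$ or has the form $p^aq^b$ or $pqr.$ The only non-solvable group of order dividing $60$ is $A_5.$ This gives (iii).
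\end{proof}

\begin{rema}\label{open}
Theorems \ref{derived} and \ref{main} show that solvability and normal solvability agree for quasitriangular Hopf algebras and for weakly group-theoretical ones. We have not proved that they agree in general. By Theorem \ref{main}, a solvable Hopf algebra fails to be normally solvable exactly when it is not weakly group-theoretical. Whether there exist weakly integral fusion categories which are not weakly group-theoretical was asked in \cite[Question 2]{eno}. By Theorem \ref{structure}, the Hopf algebra case of that question asks whether $H//\Rad(H)$ can fail to be a twist of a group algebra.
\end{rema}

\end{document}
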